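\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Riesz Products and Subsequence Estimates]{Riesz Products and Subsequence
Estimates in Noncommutative $L_1$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Huang and Zhu that a bounded
sequence in the predual of a von Neumann algebra has a subsequence which is norm
convergent or $2$-co-lacunary. The lower $\ell_2$ estimate comes from testing
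against a Riesz product, and no traces, martingales or structure theory are
involved. In addition, (1) we obtain a lower $\ell_2$ constant which depends only
on the separation of the sequence; (2) we give an independent short proof of
their transference principle for martingale transforms.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space and let $\gamma>0$. We say that $(x_n)\subset X$ is
\emph{$2$-co-lacunary}, with constant $\gamma$, when
\[
 \Bigl\|\sum_{n=1}^m c_nx_n\Bigr\|\ge\gamma\Bigl(\sum_{n=1}^m|c_n|^2\Bigr)^{1/2}
 \qquad(m\ge1,\ c_1,\ldots,c_m\in\mathbb C).
\]

In a commutative $L_1$-space, a bounded sequence without norm-convergent
subsequences always has a $2$-co-lacunary one. This dichotomy is due to Aldous and
Fremlin \cite[Theorem~6]{AF}, who derived it from an estimate for martingale
differences.

Parcet and Randrianantoanina \cite[Theorem~3.6 and Corollary~3.7]{PR} extended
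that estimate to noncommutative martingales, and deduced the dichotomy for
hyperfinite semifinite von Neumann algebras. Symmetric spaces over such algebras
were later treated by Sukochev and Zhou \cite{SZ}. Hyperfiniteness serves to
approximate a weakly null sequence by martingale differences, and the following
was left open.

\begin{question}[{\cite[Remark~3.11]{PR}}]\label{q:PR}
Does the dichotomy hold for algebras which are not hyperfinite?
\end{question}

Huang and Zhu \cite[Theorem~1.2]{HZ} recently answered Question~\ref{q:PR} for
all von Neumann algebras. Their proof, the only earlier one known to us, first
establishes a transference principle by pruning well-founded trees. Together with
the weak type $(1,1)$ inequality for noncommutative martingale transforms and the
cotype of $L_r$, $0<r<1$, this settles the case of a finite trace. The general
case is then reached through the continuous core, the subsequence splitting of
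Raynaud and Xu \cite{RX}, and Rosenthal's $\ell_1$-theorem.

Our purpose is to prove their theorem without any of these tools. The last
assertion below is a by-product of the method.

\begin{theorem}\label{thm:main}
Let $(x_n)$ be a bounded sequence in the predual $\M_*=L_1(\M)$ of an arbitrary
von Neumann algebra $\M$. Then some subsequence of $(x_n)$ is norm convergent or
$2$-co-lacunary. If $\|x_n-x_m\|\ge\delta>0$ for all $n\ne m$, then some
subsequence is $2$-co-lacunary with constant $\delta/100$.
\end{theorem}

To bound the norm of a linear combination from below, we evaluate it at
\[
 P=(\one+it_1b_1)(\one+it_2b_2)\cdots(\one+it_mb_m),
\]
where the $b_k$ are self-adjoint contractions and $t$ is a real unit vector of
$\ell_2^m$. We have $\|P\|\le\sqrt e$ whether or not the $b_k$ commute. After
subtracting a weak-star cluster point from $(x_n)$, we select the subsequence and
the $b_k$ together, so that the value of the $k$-th functional at $P$ is nearly a
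fixed nonzero multiple of $t_k$.

Imaginary Riesz products are a classical device of Salem and Zygmund \cite{SaZ}
for lacunary series. Their use with operator coefficients goes back, as far as we
know, to Tomczak-Jaegermann's proof that the trace class has cotype $2$ \cite{TJ}.
In those settings the unwanted terms vanish by orthogonality. Here they are made
small by a gliding hump argument, based on Lemma~\ref{lem:select}.

Several other results of \cite{HZ} rest on the transference principle itself
\cite[Theorem~1.1]{HZ}. It plays no part in our proof of
Theorem~\ref{thm:main}, but it too has a short proof, which we include. The
terminology is recalled in Section~\ref{sec:mart}.

\begin{theorem}\label{thm:transfer}
Let $0<r\le1\le s<\infty$ and $0<C<C'$. Let $J$ be a bounded linear map from a
Banach space $X$ to an $r$-normed quasi-Banach space $Y$ such that
\begin{equation}\label{eq:hyp}
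 \bigl(\E\|Jg\|^r\bigr)^{1/r}\le C\bigl(\E\|f\|^s\bigr)^{1/s}
\end{equation}
for all $X$-valued transform pairs $(f,g)$. Then from any seminormalized weakly
null sequence in $X$ one can extract a basic sequence $(u_k)$ with
\[
 \Bigl\|\sum_{k=1}^m\gamma_ka_kJu_k\Bigr\|\le C'\Bigl\|\sum_{k=1}^m a_ku_k\Bigr\|
 \qquad(m\ge1,\ a_k\in\mathbb C,\ \gamma_k=\pm1).
\]
\end{theorem}

For this theorem we replace the trees of \cite{HZ} by Burkholder's zigzag concave
function (see \cite{Bu} and \cite[Theorem~4.5.6]{HNVW}), and use the fact that
continuous concave functions are weakly upper semicontinuous.

\section{Preliminaries}

Throughout, $\M$ is a von Neumann algebra with identity $\one$, and $\M_*$ is
regarded as a closed subspace of the dual $\M^*$. Theorem~\ref{thm:main} needs
only Lemmas~\ref{lem:select} and~\ref{lem:riesz}, and Theorem~\ref{thm:transfer}
needs only Lemma~\ref{lem:concave}.

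\subsection{Weak-star null sequences}

Fix a free ultrafilter $\U$ on $\mathbb N$. We write $\lim_\U$ for the limit in
$n$ along $\U$, which exists for every bounded scalar sequence.

\begin{lemma}\label{lem:select}
Let $(y_n)\subset\M^*$ be bounded, with $\lim_\U y_n(w)=0$ for all $w\in\M$, and
put $\rho=\lim_\U\|y_n\|$. There is $\psi\in\M^*$ with $|\psi(\one)|\ge\rho/4$
which has the following property. Given finite sets $W\subset\M$ and
$F\subset\M^*$ and a number $\eta>0$, for infinitely many $n$ there is a
self-adjoint contraction $b\in\M$ such that
\begin{equation}\label{eq:select}
 |y_n(w)|<\eta,\qquad |y_n(wb)-\psi(w)|<\eta,\qquad |f(wb)|<\eta
 \qquad(w\in W,\ f\in F).
\end{equation}
\end{lemma}

\begin{proof}
The real and imaginary parts of a contraction are self-adjoint contractions.
Hence there are self-adjoint contractions $a_n\in\M$ with
$|y_n(a_n)|\ge\frac12\|y_n\|-\frac1n$. Define
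\[
 \psi(w)=\tfrac12\lim\nolimits_\U y_n(wa_n)\qquad(w\in\M).
\]
Then $\psi\in\M^*$ and $|\psi(\one)|\ge\rho/4$.

Given $W$, $F$ and $\eta$, fix an index $l$ such that
$|f(wa_l)-\lim_\U f(wa_n)|<\eta$ for the finitely many pairs
$(w,f)\in W\times F$, and put $b_n=\frac12(a_n-a_l)$. For these pairs,
$|\lim_\U f(wb_n)|<\eta$. For every $w\in\M$ we have $\lim_\U y_n(w)=0$ and
$\lim_\U y_n(wa_l)=0$, and the latter gives $\lim_\U y_n(wb_n)=\psi(w)$. So the
set of $n$ for which \eqref{eq:select} holds with $b=b_n$ belongs to $\U$. In
particular, it is infinite.
\end{proof}

\subsection{Riesz products}

Given self-adjoint contractions $b_1,\ldots,b_m\in\M$ and real numbers
$t_1,\ldots,t_m$, define
\begin{equation}\label{eq:riesz}
 P_0=\one,\qquad P_k=P_{k-1}(\one+it_kb_k)=P_{k-1}+it_kP_{k-1}b_k
 \qquad(1\le k\le m).
\end{equation}

\begin{lemma}\label{lem:riesz}
If $\sum_kt_k^2\le1$, then $\|P_m\|\le\sqrt e$.
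\end{lemma}

\begin{proof}
By the $C^*$-identity,
$\|\one+it_kb_k\|^2=\|\one+t_k^2b_k^2\|\le1+t_k^2\le e^{t_k^2}$. Take the
product over $k$.
\end{proof}

\subsection{Martingale transforms and concave functions}\label{sec:mart}

A quasi-Banach space is \emph{$r$-normed} if $\|\cdot\|^r$ is subadditive. A
sequence is \emph{seminormalized} if its norms are bounded and bounded away from
zero. By an $X$-valued \emph{transform pair} we mean a pair
\[
 (f,g)=\Bigl(\sum_{k=1}^m d_k,\ \sum_{k=1}^m\xi_{k-1}d_k\Bigr)
\]
on a finite probability space with a filtration $(\F_k)_{k=0}^m$. Here $d_k$ is
$X$-valued and $\F_k$-measurable, $\E(d_k\mid\F_{k-1})=0$, and $\xi_{k-1}$ is
$\{-1,1\}$-valued and $\F_{k-1}$-measurable.

Following Burkholder, we call $U:X\times X\to\mathbb R$ \emph{zigzag concave} if
$z\mapsto U(x+z,y+\gamma z)$ is concave on $X$ for all $x,y\in X$ and
$\gamma=\pm1$.

\begin{lemma}\label{lem:concave}
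Let $U$ be zigzag concave and bounded on bounded sets, and let $(x_n)\subset X$
be weakly null. If $K\subset X\times X$ is compact and $B,\eta>0$, then for all
large $n$,
\[
 U(x+ax_n,y+\gamma ax_n)\le U(x,y)+\eta
 \qquad\bigl((x,y)\in K,\ |a|\le B,\ \gamma=\pm1\bigr).
\]
\end{lemma}

\begin{proof}
A concave function of modulus at most $L$ on a ball of radius $2R$ is
$(2L/R)$-Lipschitz on the concentric ball of radius $R$. Every increment $(z,z')$
equals $(p,p)+(q,-q)$, where $p=\frac12(z+z')$ and $q=\frac12(z-z')$. It follows
that $U$ is Lipschitz on bounded sets.

The superlevel sets of $z\mapsto U(x+z,y+\gamma z)$ are therefore closed and
convex, hence weakly closed. Thus
$\limsup_nU(x+ax_n,y+\gamma ax_n)\le U(x,y)$ for fixed $x,y,a,\gamma$. Since
$(x_n)$ is bounded, the functions
$(x,y,a)\mapsto U(x+ax_n,y+\gamma ax_n)-U(x,y)$ have a common Lipschitz constant
on the compact set $K\times\{|a|\le B\}$. The assertion follows by passing to a
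finite net of this set.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:transfer}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(x_n)$ has no norm-convergent subsequence. Define $x\in\M^*$ by
$x(w)=\lim_\U x_n(w)$, and put
\[
 y_n=x_n-x,\qquad \rho=\lim\nolimits_\U\|y_n\|,\qquad \varepsilon=\rho/100.
\]
Then $\rho>0$, since otherwise a subsequence of $(x_n)$ would converge in norm to
$x$. Let $\psi$ be the functional given by Lemma~\ref{lem:select} for $(y_n)$,
and fix a contraction $h\in\M$ with $\|x\|\le2|x(h)|$.

\medskip
\noindent\textbf{Step 1.}
We choose indices $n_1<n_2<\cdots$ and self-adjoint contractions
$b_1,b_2,\ldots$ recursively, writing $z_k=y_{n_k}$. Let $W_{k-1}$ be the set of
all products $b_{j_1}\cdots b_{j_p}$ with $j_1<\cdots<j_p<k$, including the empty
product $\one$. At stage $k$, apply Lemma~\ref{lem:select} with
\[
 W=W_{k-1}\cup\{h\},\qquad F=\{\psi,z_1,\ldots,z_{k-1}\},\qquad
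 \eta=\frac{\varepsilon4^{-k}}{k+2}.
\]
This gives $n_k$ and $b_k$ such that $|z_k(h)|\le\varepsilon4^{-k}$ and the
seminorm
\[
 q_k(w)=|z_k(w)|+|z_k(wb_k)-\psi(w)|+|\psi(wb_k)|+\sum_{j<k}|z_j(wb_k)|
\]
is at most $\varepsilon4^{-k}$ on $W_{k-1}$.

\medskip
\noindent\textbf{Step 2.}
Let $c\in\mathbb C^m$ satisfy $\sum_j|c_j|^2=1$, and put $z=\sum_jc_jz_j$.
Normalizing the longer of the vectors $\operatorname{Re}c$ and
$\operatorname{Im}c$, we obtain $t\in\mathbb R^m$ with
\[
 \sum_jt_j^2=1,\qquad \frac1{\sqrt2}\le\Bigl|\sum_jc_jt_j\Bigr|.
\]
Form the products $P_k$ of \eqref{eq:riesz}. On expansion, $P_{k-1}$ is a sum of
$2^{k-1}$ elements of $W_{k-1}$ with coefficients of modulus at most $1$. Hence
\begin{equation}\label{eq:small}
 q_k(P_{k-1})\le\varepsilon2^{-k}.
\end{equation}
For $1\le j\le m$, telescoping \eqref{eq:riesz} gives
\[
 P_m=P_{j-1}+it_jP_{j-1}b_j+\sum_{k>j}it_kP_{k-1}b_k,\qquad
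 P_{j-1}=\one+\sum_{k<j}it_kP_{k-1}b_k.
\]
Applying $z_j$ to the first identity and $\psi$ to the second, we get
\begin{align*}
 z_j(P_m)-it_j\psi(\one)
 ={}&z_j(P_{j-1})+it_j\bigl(z_j(P_{j-1}b_j)-\psi(P_{j-1})\bigr)\\
 &-t_j\sum_{k<j}t_k\psi(P_{k-1}b_k)+\sum_{k>j}it_kz_j(P_{k-1}b_k).
\end{align*}
Multiply by $c_j$ and sum over $j$. On the right we obtain exactly the terms
whose moduli make up $\sum_kq_k(P_{k-1})$. Each has a coefficient of modulus at
most $1$, because $|c_j|\le1$, $|t_j|\le1$ and $\sum_j|c_jt_j|\le1$. Therefore
\[
 \Bigl|z(P_m)-i\psi(\one)\sum_jc_jt_j\Bigr|
 \le\sum_{k=1}^mq_k(P_{k-1})\overset{\eqref{eq:small}}{\le}\varepsilon.
\]
Since $|\psi(\one)|\ge\rho/4$, Lemma~\ref{lem:riesz} yields
\begin{equation}\label{eq:lower}
 \|z\|\ge\frac{|z(P_m)|}{\sqrt e}
 \ge\frac1{\sqrt e}\Bigl(\frac{\rho}{4\sqrt2}-\varepsilon\Bigr)\ge\frac\rho{10}.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
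It remains to add back $x$ (compare \cite[Lemma~2]{AF}). Put
$u=\sum_jc_jx_{n_j}$. Then $u-z$ is a scalar multiple of $x$, and
$|z(h)|\le\varepsilon/3$ by Step~1. By the choice of $h$,
\[
 \|z\|\le\|u\|+\|u-z\|\le\|u\|+2|u(h)-z(h)|\le3\|u\|+\varepsilon.
\]
Together with \eqref{eq:lower}, this gives $\|u\|\ge3\rho/100$. By homogeneity,
$(x_{n_k})$ is $2$-co-lacunary with constant $3\rho/100$.

Finally, if $\|x_n-x_m\|\ge\delta$ for $n\ne m$, then $(x_n)$ has no convergent
subsequence, and $\|y_n\|+\|y_m\|\ge\delta$ for $n\ne m$. Hence
$\rho\ge\delta/2$, and the constant is at least $\delta/100$.
\end{proof}

We turn to the transference principle. The first two steps below are
Burkholder's construction, adapted to the exponents $r$ and $s$.

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $\theta=r/s\in(0,1]$ and define, for $x,y\in X$,
\[
 V(x,y)=\|Jy\|^r-C^r\bigl(1-\theta+\theta\|x\|^s\bigr),\qquad
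 U(x,y)=\sup_{(f,g)}\E V(x+f,y+g),
\]
where the supremum is over all transform pairs.

\medskip
\noindent\textbf{Step 1.}
Given $x$ and a transform pair $(f,g)$, let $A=(\E\|x+f\|^s)^{1/s}$. By
\eqref{eq:hyp} and the inequality $A^r\le1-\theta+\theta A^s$,
\[
 \E\|J(y+g)\|^r\le\|Jy\|^r+C^r(\|x\|+A)^r
 \le\|Jy\|^r+C^r\|x\|^r+C^r(1-\theta+\theta A^s).
\]
Since $(0,0)$ is a transform pair, it follows that
\begin{equation}\label{eq:UV}
 V(x,y)\le U(x,y)\le\|Jy\|^r+C^r\|x\|^r.
\end{equation}
In particular, $U$ is bounded on bounded sets and $U(0,0)\le0$.

\medskip
\noindent\textbf{Step 2.}
Let $\gamma=\pm1$, and let $z=\lambda_1z_1+\lambda_2z_2$ be a convex combination
in $X$. Take transform pairs $(f_1,g_1)$ and $(f_2,g_2)$ on $\Omega_1$ and
$\Omega_2$. Adding zero differences, we may assume that they have equal length.
Give the disjoint union of $\Omega_1$ and $\Omega_2$ the probability
$\lambda_1\mathbb P_1+\lambda_2\mathbb P_2$, and set
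\[
 (f,g)=\bigl(z_i-z+f_i,\ \gamma(z_i-z)+g_i\bigr)\quad\text{on }\Omega_i.
\]
This is a transform pair. Indeed, start from the trivial $\sigma$-algebra with
the mean-zero difference equal to $z_i-z$ on $\Omega_i$ and the constant sign
$\gamma$, and then follow the $i$-th given pair on $\Omega_i$. Hence
\[
 U(x+z,y+\gamma z)\ge\sum_{i=1}^2\lambda_i\,\E V(x+z_i+f_i,\,y+\gamma z_i+g_i).
\]
Taking suprema over the two pairs shows that $U$ is zigzag concave.

\medskip
\noindent\textbf{Step 3.}
By the Bessaga--Pe{\l}czy\'nski selection principle \cite{BP}, a seminormalized
weakly null sequence has a basic subsequence $(x_n)$. The coefficient functionals
of $(x_n)$ have norms bounded by some $B<\infty$. Put $\varepsilon=(C')^r-C^r$.
Choose a subsequence $(u_k)$ of $(x_n)$ recursively, obtaining $u_k$ from
Lemma~\ref{lem:concave} with $\eta=\varepsilon2^{-k}$ and the compact set
\[
 K=\Bigl\{\Bigl(\sum_{j<k}a_ju_j,\ \sum_{j<k}\gamma_ja_ju_j\Bigr):
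 |a_j|\le B,\ \gamma_j=\pm1\Bigr\}.
\]
Suppose that $x=\sum_{k\le m}a_ku_k$ has norm one, and let
$y=\sum_{k\le m}\gamma_ka_ku_k$. Then $|a_k|\le B$, so adding the $k$-th terms
to the partial sums of $x$ and $y$ increases $U$ by at most $\varepsilon2^{-k}$.
Consequently,
\[
 \|Jy\|^r-C^r=V(x,y)\overset{\eqref{eq:UV}}{\le}U(x,y)
 \le U(0,0)+\varepsilon\le\varepsilon.
\]
Thus $\|Jy\|\le C'$, and the general case follows by homogeneity.
\end{proof}

\section{Applications of Theorems \ref{thm:main} and \ref{thm:transfer}}

\subsection{Weakly null sequences in preduals}

It is shown in \cite[Section~3]{HZ} that normalized weakly null sequences in
$\M_*$ have $2$-co-lacunary subsequences. The constant can be taken independent
of both the sequence and the algebra.

\begin{corollary}
Every normalized weakly null sequence in $\M_*$ has a subsequence which is
$2$-co-lacunary with constant $1/10$.
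\end{corollary}

\begin{proof}
Such a sequence has no norm-convergent subsequence. In the proof of
Theorem~\ref{thm:main} we have $x=0$, $\rho=1$ and $z_k=x_{n_k}$, so
\eqref{eq:lower} is the required estimate.
\end{proof}

\subsection{Unconditional subsequences}

If $X$ is a UMD space, then for $1<s<\infty$ there is $\beta<\infty$ such that
$\E\|g\|^s\le\beta^s\E\|f\|^s$ for all transform pairs. As in
\cite[Section~4.3]{HZ}, Theorem~\ref{thm:transfer} has the following consequence.

\begin{corollary}[Huang and Zhu]
Let $X$ and $\beta$ be as above, and let $\beta'>\beta$. Every seminormalized
weakly null sequence in $X$ has a basic subsequence on whose span all changes of
signs have norm at most $\beta'$.
\end{corollary}

\begin{proof}
Since $\E\|g\|\le(\E\|g\|^s)^{1/s}$, condition \eqref{eq:hyp} holds for the
identity map of $X$, with $r=1$ and $C=\beta$.
\end{proof}

\end{document}
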